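\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Del}{\Delta}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{An $I$-Rayleigh matroid need not be $S$-Rayleigh}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}
\begin{abstract}
We prove that the cycle matroid of $K_{4,n}$ is $I$-Rayleigh for every
$n$, and is not $S$-Rayleigh for $n\ge5$. Thus negative correlation for
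independent sets does not imply negative correlation for spanning sets.
This answers a question of Semple and Welsh, recorded as
Problem~15.8.13 in Oxley's book. The positive half establishes the
negative-correlation conjecture for random forests, with arbitrary edge
weights, on every graph that has a vertex cover of size four. Its proof
expresses the forest Rayleigh difference of $K_{4,n}$ as a sum of
weighted squares and of explicit indefinite terms, which come from
matchings of size four. The indefinite terms are controlled by the
signature of the determinant on real $2\times2$ matrices.

\medskip
\noindent\textbf{Keywords:} Matroid; Rayleigh inequality; negative
correlation; random forest

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 05B35, 05A20, 60C05.
\end{abstract}

\section{Introduction}\label{sec:intro}
Graphs and matroids are finite throughout, and our terminology is that
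of Oxley~\cite{O}. Let $M$ be a matroid on $E$. Attach a variable $x_g$
to each $g\in E$ and put $x^A=\prod_{g\in A}x_g$. We write $B_M$, $I_M$
and $S_M$ for the sum of $x^A$ over the bases, the independent sets and
the spanning sets of $M$, respectively. The \emph{Rayleigh difference}
of a multiaffine polynomial $p$ at distinct $e,f\in E$ is
\[
 \Del_{e,f}\,p=(\partial_ep)(\partial_fp)-p\,\partial_e\partial_fp.
\]
It involves neither $x_e$ nor $x_f$. We call $p$ \emph{Rayleigh} if all
its Rayleigh differences are nonnegative whenever all variables are
positive. If a random set is drawn with probabilities proportional to
the terms of $p$, this says that any two elements are negatively
correlated, whatever the weights.

The matroid $M$ is \emph{$B$-Rayleigh}, \emph{$I$-Rayleigh} or
\emph{$S$-Rayleigh} if the corresponding polynomial is
Rayleigh~\cite{CW,W08}. In the language of Semple and Welsh~\cite{SW},
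the last two properties are being \emph{independence-correlated} and
\emph{spanning-correlated}. Each implies the first. Both follow from the
\emph{$Z$-Rayleigh} property, which requires
$\sum_{A\subseteq E}q^{-r(A)}x^A$ to be Rayleigh for all $0<q\le1$,
where $r$ is the rank function. We apply all these terms to a graph $G$
through its cycle matroid. Thus $I_G$ enumerates the forests of $G$,
and for connected $G$ the polynomial $S_G$ enumerates the connected
spanning subgraphs.

The $B$-Rayleigh and $Z$-Rayleigh properties are invariant under
duality, whereas duality interchanges the other two. Semple and Welsh
asked whether those two are really different; see
also~\cite[Problem~15.8.13]{O}.

\begin{problem}[\cite{SW}]\label{problem}
Is there a matroid that is $I$-Rayleigh but not $S$-Rayleigh?
\end{problem}

Cocks~\cite{C} showed that matroids of rank three are $I$-Rayleigh.
Zhao and Zhou~\cite{ZZ} recently proved that matroids of rank or corank
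at most three are $Z$-Rayleigh. As they point out, an example for
Problem~\ref{problem} therefore needs rank and corank at least four.
We show that examples exist, even among graphs.

\begin{theorem}\label{main}
The complete bipartite graph $K_{4,n}$ is $I$-Rayleigh for every $n$.
For $n\ge5$ it is not $S$-Rayleigh. Moreover, the graph obtained from
$K_{4,4}$ by adding one edge inside a vertex class is $I$-Rayleigh and
not $S$-Rayleigh.
\end{theorem}

\begin{corollary}\label{consequences}
\begin{enumerate}
\item[\textup{(a)}] Every simple graph with a vertex cover of size at
most four is $I$-Rayleigh.
\item[\textup{(b)}] Among regular matroids, all of which are
$B$-Rayleigh, the $I$-Rayleigh and $S$-Rayleigh properties are logically
independent: all four combinations occur.
\end{enumerate}
\end{corollary}

Part (b) contradicts Wagner's conjecture that regular matroids have
both properties~\cite{W08}; see also~\cite[Conjecture~14.15]{FM}. Part
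(a) is a case of the conjecture of Kahn~\cite{K} and of Grimmett and
Winkler~\cite{GW} that the edges of a random forest are negatively
correlated. For arbitrary weights, that conjecture was known for
series--parallel graphs and $K_4$, and it is preserved by
$2$-sums~\cite{SW,W08}. Wagner also verified it by computation for a few
graphs, including $K_{3,4}$, $K_7$ and the cube; see~\cite{E,W08}. The
graphs $K_{4,n}$ with $n\ge4$ form an infinite $4$-connected family, so
they cannot be reached by $2$-sums.

More is known when all weights are equal. Gupta~\cite{Gu} proved the
forest inequality for $K_n$ with unit weights, and
Huang~\cite{H} and \c{C}i\c{c}eksiz and Ravichandran~\cite{CR} obtained
results for a large common weight. Cao and Fu~\cite{CF} proved that,
with unit weights, both the forest and the connected-subgraph
inequalities hold on every $K_{m,n}$. Theorem~\ref{main} shows that on
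$K_{4,n}$, $n\ge5$, exactly one of their two inequalities extends to all
weights. We do not settle the forest conjecture for general graphs. Nor
do we determine the least rank of an example for
Problem~\ref{problem}, which now lies between four and seven.

The main work is the proof that $K_{4,n}$ is $I$-Rayleigh. It starts
from an idea of Wagner, who conjectured that $\Del_{e,f}I_G$ is a sum of
monomials times squares of signed sums over cycles through $e$ and $f$.
Erickson~\cite{E} proved this for series--parallel graphs. We find an
exact formula of this kind for $K_{4,n}$, but with additional terms that
can be negative. We then combine those terms with some of the squares by
means of an inequality for $2\times2$ determinants.

Section~\ref{sec:prelim} collects the results that we quote and proves
the determinant inequality. Section~\ref{sec:cycles} derives the formula
for the Rayleigh difference. Theorem~\ref{main} and
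Corollary~\ref{consequences} are proved in Section~\ref{sec:proof}.

\section{Preliminaries and a determinant inequality}\label{sec:prelim}
We need the following closure properties.

\begin{theorem}[\cite{SW,W08}]\label{closure}
The $I$-Rayleigh matroids and the $S$-Rayleigh matroids both form
minor-closed classes. A matroid is $I$-Rayleigh if and only if its dual
is $S$-Rayleigh.
\end{theorem}

A real polynomial is \emph{real stable} if it does not vanish when all
its variables have positive imaginary part. Part (b) of the next
theorem goes back to Heilmann and Lieb~\cite{HL} and Lieb and
Sokal~\cite{LS}, and part (c) is due to Br\"and\'en~\cite{B}.

\begin{theorem}[see \cite{W11}]\label{stable}
\begin{enumerate}
\item[\textup{(a)}] If $A$ is a real symmetric matrix, then
$\det(A+\diag(y))$ is real stable in $y$.
\item[\textup{(b)}] If $p$ is multiaffine and real stable, $u\ne v$ and
$t\ge0$, then $p-t\,\partial_u\partial_vp$ is real stable or zero.
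\item[\textup{(c)}] The Rayleigh differences of a multiaffine real
stable polynomial are nonnegative at every real point.
\end{enumerate}
\end{theorem}

Let $G=(V,E)$ be a loopless graph with edge weights $x$ and weighted
Laplacian $L_G$. For a function of a matrix indexed by vertices, let
$\partial_u$ denote differentiation with respect to the diagonal entry
at $u$, and put
\[
 \cD_G=\prod_{uv\in E}(1-x_{uv}\,\partial_u\partial_v).
\]
The next lemma restates the fermionic formula for forests of
Caracciolo, Jacobsen, Saleur, Sokal and Sportiello~\cite{CJSSS}.

\begin{lemma}\label{forestdet}
For variables $(y_u:u\in V)$,
\[
 \sum_{F\text{ a forest}}x^F\prod_{T}\Bigl(1+\sum_{u\in T}y_u\Bigr)
 =\cD_G\det(\Id+L_G+\diag(y)),
\]
where $T$ runs over the components of $(V,F)$.
\end{lemma}
\begin{proof}
This is clear if $E=\varnothing$. Otherwise choose an edge $g=uv$, let
$w$ be the vertex formed by contracting it, and put $y_w=y_u+y_v$.
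Discard the loops of $G/g$. The left side for $G$ is its value for
$G\setminus g$ plus $x_g$ times its value for $G/g$.

The determinant on the right is affine in $x_g$. The coefficient of
$x_g$ is the corresponding determinant for $G/g$, with $1$ added to the
diagonal entry at $w$. The term $-x_g\partial_u\partial_v$ of $\cD_G$
cancels the effect of this extra $1$. On the resulting determinant,
$\partial_u$ and $\partial_v$ both act as $\partial_w$, and
$\partial_w^2$ acts as zero. So the right side obeys the same recursion.
\end{proof}

For nonempty $X\subseteq V$, let $G/X$ be the graph obtained by
identifying the vertices of $X$ and discarding loops. A forest of $G/X$
consists of a forest of $G-X$ and at most one edge from each of its
components to $X$. Write $H=\Id+L_G$. Taking $y_u$ to be the total
weight of the edges from $u$ to $X$, we get
\begin{equation}\label{wired}
 I_{G/X}=\cD_G\det H[V\setminus X].
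\end{equation}

\begin{lemma}\label{adjacent}
If distinct edges $e,f$ of a simple graph $G$ have a common end, then
$\Del_{e,f}I_G\ge0$ for all positive weights.
\end{lemma}
\begin{proof}
Let $o$ be the common end, and fix the weights on $G-o$. Then $I_G$ is
the polynomial of Lemma~\ref{forestdet} for $G-o$, evaluated at
$y_u=x_{ou}$, with $y_u=0$ for non-neighbours of $o$. Now apply the
three parts of Theorem~\ref{stable} in turn.
\end{proof}

For disjoint edges we use a different argument. For real $2\times2$
matrices $A,B$, put
\[
 \ip AB=\tfrac12(A_{11}B_{22}+A_{22}B_{11}-A_{12}B_{21}-A_{21}B_{12}),
\]
so that $\ip AA=\det A$. Write $\partial_A$ for the derivative in the
direction $A$. Then $\partial_A\det W=2\ip WA$ and
$\partial_A\partial_B\det W=2\ip AB$, and higher derivatives vanish.

\begin{lemma}\label{inertia}
For real $2\times2$ matrices $X_0,X_1,\dots,X_N$,
\[
 \Bigl(\det X_0-\sum_{k=1}^N\det X_k\Bigr)^2
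 +4\sum_{0\le k<l\le N}\ip{X_k}{X_l}^2
 \ge4\sum_{1\le k<l\le N}\det X_k\det X_l .
\]
\end{lemma}
\begin{proof}
The left side minus the right side is $2\tr(\Gamma^2)-(\tr\Gamma)^2$,
where $\Gamma=(\ip{X_k}{X_l})_{0\le k,l\le N}$. The form
$\ip\cdot\cdot$ has signature $(2,2)$, so $\Gamma$ has at most two
positive and at most two negative eigenvalues. Hence $|\tr\Gamma|$ is at
most the sum of the absolute values of two eigenvalues, and
$(\tr\Gamma)^2\le2\tr(\Gamma^2)$.
\end{proof}

Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\R^2$. Given
$u,v\in\R^2$ and $s,t,\lambda>0$, define the \emph{star quadruple}
\begin{equation}\label{quadruple}
\begin{aligned}
 R_0&=\frac{uv^{\mathsf T}+\diag(s,t)}{\lambda},&
 R_1&=\frac{\sqrt s\,(\mathbf e_1v^{\mathsf T}-u\mathbf e_1^{\mathsf T})}{\lambda},\\
 R_2&=\frac{\sqrt t\,(\mathbf e_2v^{\mathsf T}-u\mathbf e_2^{\mathsf T})}{\lambda},&
 R_3&=\frac{\sqrt{st}\,(\mathbf e_1\mathbf e_2^{\mathsf T}-\mathbf e_2\mathbf e_1^{\mathsf T})}{\lambda}.
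\end{aligned}
\end{equation}
Associate with it the number $\tau=\det R_1+\det R_2+\det R_3$ and the
operators
\[
 D_0=1-\partial_{R_0},\qquad D_\alpha=-\partial_{R_\alpha}\quad(\alpha=1,2,3).
\]
The change of basis in the next proof is in the spirit of Wootters'
decomposition of two-qubit states~\cite{Woo}.

\begin{lemma}\label{stars}
Take $N$ star quadruples $(R^k_\alpha)$, with numbers $\tau_k$ and
operators $D^k_\alpha$, and a real $2\times2$ matrix $W$. For
$\alpha\in\{0,1,2,3\}^N$ put
$m_\alpha=D^1_{\alpha_1}\cdots D^N_{\alpha_N}\det W$. Then
\[
 \sum_\alpha m_\alpha^2\ge4\sum_{k<l}\tau_k\tau_l .
\]
\end{lemma}
\begin{proof}
We first claim that, for each quadruple, the matrix
$\Gamma=(\ip{R_\alpha}{R_\beta})_{0\le\alpha,\beta\le3}$ has eigenvalues
$\mu,\mu,\mu',\mu'$ with $\mu+\mu'=\tau$. Multiplying each $R_\alpha$ by
$\lambda$, and on both sides by $\diag(s,t)^{-1/2}$, rescales $\Gamma$
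and $\tau$ by the same factor. So we may assume $s=t=\lambda=1$. With
$a=(u_2,-u_1,1)^{\mathsf T}$ and $b=(v_2,-v_1,1)^{\mathsf T}$, direct
calculation gives $\tau=a\cdot b$ and
\[
 \Gamma=\begin{pmatrix}a\cdot b&\frac12(a\times b)^{\mathsf T}\\[2pt]
 \frac12(a\times b)&\frac12(ab^{\mathsf T}+ba^{\mathsf T})\end{pmatrix}.
\]
Choose a plane in $\R^3$ containing $a$ and $b$. On this plane $\Gamma$
has eigenvalues $\frac12(a\cdot b\pm|a||b|)$. Its orthogonal complement
in $\R^4$ is also invariant, and $\Gamma$ has trace $a\cdot b$ and
determinant $-\frac14|a\times b|^2$ there. This gives the same two
eigenvalues again, and proves the claim.

For $c\in\R^4$ put $R^k(c)=\sum_\alpha c_\alpha R^k_\alpha$. Given unit
vectors $z_1,\dots,z_N\in\R^4$, consider the multilinear form
\[
 m(c_1,\dots,c_N)=\prod_k\bigl(z_k\cdot c_k-\partial_{R^k(c_k)}\bigr)\det W .
\]
Let $\|m\|^2$ be the sum of the squares of its coefficients. This may be
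computed in any orthonormal bases of the $N$ copies of $\R^4$. If every
$z_k$ is $(1,0,0,0)$, then $\|m\|^2=\sum_\alpha m_\alpha^2$. We prove
that $\|m\|^2\ge4\sum_{k<l}\tau_k\tau_l$ for all choices of the $z_k$.

By the claim, the $k$th copy of $\R^4$ is an orthogonal sum of two
planes on which the $k$th matrix $\Gamma$ acts as $\mu_k$ and $\mu_k'$.
By continuity we may assume that $z_k$ lies in neither plane. Choose
orthonormal bases $c,d$ and $c',d'$ of these planes such that
\[
 z_k\cdot d=z_k\cdot d'=0,\qquad z_k\cdot c=\sqrt\theta,\qquad
 z_k\cdot c'=\sqrt{1-\theta},
\]
where $0<\theta<1$. Independently for each $k$, define a random pair
\[
 (Y_k,X_k)=\begin{cases}
 (R^k(c),R^k(d))/\sqrt\theta&\text{with probability }\theta,\\
 (R^k(c'),R^k(d'))/\sqrt{1-\theta}&\text{with probability }1-\theta.
 \end{cases}
\]
Then $\det Y_k=\det X_k$, $\ip{Y_k}{X_k}=0$ and
$\mathbb E\det X_k=\mu_k+\mu_k'=\tau_k$. In the chosen bases,
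\[
 \|m\|^2=\mathbb E\sum_{A\subseteq\{1,\dots,N\}}
 \Bigl(\prod_{k\in A}\partial_{X_k}\prod_{k\notin A}(1-\partial_{Y_k})\det W\Bigr)^2 .
\]
Put $X_0=W-\sum_kY_k$. The expression being squared is
$\det X_0-\sum_{k\ge1}\det X_k$ for $A=\varnothing$, is $2\ip{X_0}{X_k}$
for $A=\{k\}$, is $2\ip{X_k}{X_l}$ for $A=\{k,l\}$, and is zero
otherwise. Apply Lemma~\ref{inertia} and take expectations, using
independence.
\end{proof}

\section{A formula for the forest Rayleigh difference}\label{sec:cycles}
In this section $G=K_{4,n}$, and $f$ is a fixed edge. The vertices in
the class of size four are the \emph{hubs}; the others are \emph{outer}.
Every cycle has at most eight edges, and two vertex-disjoint cycles must
both have length four. A \emph{double cycle} is the union of two such
cycles. A \emph{diagram} is a cycle or double cycle containing $f$,
regarded as a set of edges.

For diagrams $\gamma,\gamma'$ and a set $J$ with
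$f\in J\subseteq\gamma\cap\gamma'$, we now define a number
$s_J(\gamma,\gamma')$, symmetric in $\gamma$ and $\gamma'$. The subgraph
formed by $J$ has at most four components.

First let $\gamma$ and $\gamma'$ be cycles, oriented so that they
traverse $f$ in the same direction. Consider a family of at most three
edge-disjoint paths that lie on both cycles, one of them containing $f$.
Its \emph{sign} has a factor $-1$ for each path traversed in opposite
directions by the two cycles. It has one more factor $-1$ if there are
three paths and the cycles meet them in different cyclic orders. We
record the following property.
\begin{quote}
$(*)$ The sign is unchanged if two consecutive paths of the family are
merged along a common subpath of $\gamma$ and $\gamma'$ between them,
which may be a single vertex.
\end{quote}
Indeed, if the merged path is traversed in the same direction by both
cycles, no factor $-1$ is affected. If it is traversed in opposite
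directions, it avoids $f$, and its factor $-1$ replaces two factors for
direction and one for order.

\emph{Suppose that $J$ has at most three components.} If $\gamma$ and
$\gamma'$ are cycles, let $s_J(\gamma,\gamma')$ be the sign of the
family of components of $J$, taken to be $1$ if $J=\gamma=\gamma'$.
Otherwise put $s_J(\gamma,\gamma')=0$. Comparing with one fixed cycle
containing $J$, we see that for cycles
\begin{equation}\label{factor}
 s_J(\gamma,\gamma')=\varepsilon_J(\gamma)\,\varepsilon_J(\gamma'),
 \qquad\text{with }\varepsilon_J(\gamma)\in\{1,-1\}.
\end{equation}

\emph{Suppose that $J$ has four components.} Then $J$ is a perfect
matching of $\gamma$ and of $\gamma'$, each of which has eight edges.
The \emph{type} of $\gamma$ is the following partition of $J$ into two
pairs. If $\gamma$ is a cycle, pair the edges that are opposite on
$\gamma$. If $\gamma$ is a double cycle, pair the edges that lie on the
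same $4$-cycle. Define $s_J(\gamma,\gamma')$ by the table
\begin{equation}\label{table}
\begin{array}{l|rr}
 &\text{same type}&\text{different types}\\ \hline
 \text{two cycles}&1&-1\\
 \text{a cycle and a double cycle}&2&0\\
 \text{two double cycles}&0&-2
\end{array}
\end{equation}
Two edges of $J$ are \emph{linked} in $\gamma$ if an edge of $\gamma$
joins them. Linked edges are never paired in a cycle, and are always
paired in a double cycle.

Let $F$ be a forest of $G\setminus f$. The vertices of $G/F$ are the
components of $(V,F)$, which we call \emph{trees}; here we keep loops
and count them as cycles. Let $\mathcal J(\gamma,F)$ consist of the sets
$J$ with $f\in J\subseteq\gamma\setminus F$ that form, in $G/F$, either
a cycle or two vertex-disjoint cycles. For such $J$, the union of the
cycles of $F\cup J$ is a diagram $\gamma_J$ containing $J$.

\begin{lemma}\label{count}
For every diagram $\gamma$ and every forest $F$ of $G\setminus f$,
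\[
 \sum_{J\in\mathcal J(\gamma,F)}s_J(\gamma,\gamma_J)=
 \begin{cases}1&\text{if $\gamma$ is a cycle},\\
 0&\text{if $\gamma$ is a double cycle}.\end{cases}
\]
\end{lemma}
\begin{proof}
We begin with an observation. Suppose that $J\in\mathcal J(\gamma,F)$
has four components. Then its eight ends, which are the vertices of
$\gamma$, lie in four trees, two in each. A tree with more than one
vertex contains a hub. So each of the four trees contains exactly one
hub and one outer vertex of $\gamma$, and these are adjacent in $F$.
Hence
\begin{equation}\label{link}
 \gamma_J=J\cup F_\gamma,
\end{equation}
where $F_\gamma$ is the perfect matching of $V(\gamma)$ formed by the
edges of $F$ with both ends on $\gamma$.

\emph{Case 1: $\gamma$ is a double cycle.} Only sets $J$ with four
components contribute, so we may assume that there is one. If
$F_\gamma$ contains an edge of $\gamma$, then two edges paired in
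$\gamma$ are linked in $\gamma_J$, and \eqref{table} gives zero.
Otherwise $F_\gamma$ joins each outer vertex of $\gamma$ to a hub on the
other $4$-cycle. Exactly two perfect matchings $J$ of $\gamma$ contain
$f$, and both belong to $\mathcal J(\gamma,F)$. For one of them,
$\gamma_J$ is a cycle on which the edges of $J$ come alternately from
the two $4$-cycles, so it has the type of $\gamma$. For the other,
$\gamma_J$ is a double cycle of a different type. The sum is $2-2=0$.

From now on $\gamma$ is a cycle. A \emph{visit} is a component of
$(V(\gamma),\gamma\cap F)$, and a tree is \emph{repeated} if it contains
at least two visits. At most four trees are repeated.

\emph{Case 2: at most three trees are repeated.} Suppose first that $J$
has four components. One of its four trees is not repeated, so an edge
of $F_\gamma$ lies on $\gamma$ and links two edges of $J$ in both
$\gamma$ and $\gamma_J$. If $\gamma_J$ is a double cycle, its type
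differs from that of $\gamma$, and the term is zero. If $\gamma_J$ is a
cycle, it cannot meet the edges of $J$ in the reverse of their order on
$\gamma$. So it has the type of $\gamma$ exactly when it meets them in
the same order. Both cycles traverse all edges of $J$ in the same
direction, since $G$ is bipartite. Therefore $s_J(\gamma,\gamma_J)$ is
the sign of the three paths obtained by merging the two linked edges.

Thus only those $J$ that are cycles of $G/F$ contribute. If no tree is
repeated, the only one is $\gamma\setminus F$, with sign $1$. Otherwise,
cut $\gamma$ into \emph{segments} at its visits to repeated trees. The
segments form a closed trail in a multigraph on the repeated trees. The
sets $J$ correspond to the cycles of this multigraph through the segment
containing $f$. Such a cycle has at most three segments, and these are
common paths of $\gamma$ and $\gamma_J$. Their sign is
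$s_J(\gamma,\gamma_J)$ by $(*)$, because merging segments that share a
vertex gives the same family as merging the components of $J$ across the
visits to non-repeated trees.

If the segment containing $f$ is a loop, there is one term, equal to
$1$. Otherwise the remaining segments form a trail from a tree $T_1$ to
a different tree $T_2$. Number them in order along this trail. A segment
between $T_1$ and $T_2$ contributes $1$ if it enters $T_2$ and $-1$ if
it leaves $T_2$. If there is a third repeated tree $T_3$, put $\eta_i=1$
or $-1$ according as the non-loop segment $i$ enters or leaves $T_3$. A
triangle that uses $i$ between $T_1$ and $T_3$, and $j$ between $T_3$
and $T_2$, contributes
\[
 -\eta_i\eta_j\sgn(j-i).
\]
This expression is antisymmetric in $i$ and $j$. So, when summing over
$i$ and $j$, we may let $i$ range over all non-loop segments at $T_3$.
The $\eta_i$ then read $1,-1,\dots,1,-1$, whence
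$\sum_i\eta_i\sgn(j-i)=1$ for each $j$. The triangles thus contribute
$-\sum_j\eta_j$. The total is the number of times the trail enters $T_2$
minus the number of times it leaves, which is $1$.

\emph{Case 3: four trees are repeated.} Now $\gamma$ has eight edges,
none in $F$, and each repeated tree contains one hub and one outer
vertex of $\gamma$. Write $\gamma=h_1o_1h_2o_2h_3o_3h_4o_4$, where the
$h_i$ are the hubs, and let $T_i$ be the tree containing $h_i$, with
indices modulo $4$. Each $o_i$ lies in $T_{i+2}$ or $T_{i+3}$, and no
two lie in the same tree. So the same alternative holds for every $i$.
Reversing $\gamma$ if necessary, assume $o_i\in T_{i+2}$. Number the
edges $1,\dots,8$ along $\gamma$, starting with $h_1o_1$. In $G/F$ they
form the closed trail
\[
 T_1\xrightarrow{1}T_3\xrightarrow{2}T_2\xrightarrow{3}T_4
 \xrightarrow{4}T_3\xrightarrow{5}T_1\xrightarrow{6}T_4
 \xrightarrow{7}T_2\xrightarrow{8}T_1 .
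\]
By rotation, $f$ is edge $1$ or edge $2$. We list all sets $J$ in the
order traversed by $\gamma_J$, with a bar on each reversed edge, and
give $s_J(\gamma,\gamma_J)$ underneath. For $f=1$ they are
\[
\begin{array}{cccccccc}
 15&128&1\bar4\bar6&123\bar6&12\bar7\bar6&1\bar478&1\bar4\bar38&15\cup37\\
 1&1&1&-1&-1&-1&-1&2
\end{array}
\]
and for $f=2$ they are
\[
\begin{array}{ccccccccc}
 234&2\bar74&281&28\bar5&23\bar61&23\bar6\bar5&2\bar7\bar61&2\bar7\bar6\bar5&2864\\
 1&1&1&1&-1&-1&-1&-1&1
\end{array}
\]
In each list only the last set has four components. Both sums are $1$.
\end{proof}

For a diagram $\gamma$ and $J\subseteq\gamma$, put
$w_J(\gamma)=x^{\gamma\setminus J}I_{G/V(\gamma)}$.

\begin{proposition}\label{formula}
For distinct edges $e,f$ of $G=K_{4,n}$,
\begin{equation}\label{expansion}
 \Del_{e,f}I_G=\sum_{J\ni e,f}x^{J\setminus\{e,f\}}
 \sum_{\gamma,\gamma'\supseteq J}s_J(\gamma,\gamma')\,w_J(\gamma)\,w_J(\gamma').
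\end{equation}
If $J$ has at most three components, the inner sum is the square of
$A_J=\sum_C\varepsilon_J(C)w_J(C)$, where $C$ runs over the cycles
containing $J$.
\end{proposition}
\begin{proof}
Define a vector $\nu$ and a symmetric matrix $\cK$, indexed by diagrams,
by
\[
 \nu_\gamma=x^{\gamma\setminus f}I_{G/V(\gamma)},\qquad
 \cK_{\gamma\gamma'}=\sum_{f\in J\subseteq\gamma\cap\gamma'}
 \frac{s_J(\gamma,\gamma')}{x^{J\setminus f}} .
\]
Let $\chi_\gamma$ be $1$ for cycles and $0$ for double cycles, and put
$p_0=I_{G\setminus f}$.

A nonzero term of $(\cK\nu)_\gamma$ is indexed by $\gamma'$, by a set
$J$ meeting each cycle of $\gamma'$, and by a forest $F'$ of
$G/V(\gamma')$. It equals $s_J(\gamma,\gamma')x^F$, where
$F=(\gamma'\setminus J)\cup F'$ is a forest of $G\setminus f$. Moreover
$J\in\mathcal J(\gamma,F)$ and $\gamma'=\gamma_J$. Conversely, each pair
$(F,J)$ with $J\in\mathcal J(\gamma,F)$ comes from exactly one such
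triple. Hence Lemma~\ref{count} gives
\begin{equation}\label{equilibrium}
 \cK\nu=p_0\chi .
\end{equation}

The polynomial $p_1=\chi^{\mathsf T}\nu$ enumerates the forests of
$G\setminus f$ that join the ends of $f$. Thus $I_G=p_0+x_f(p_0-p_1)$
and $\Del_{e,f}I_G=p_0\partial_ep_1-p_1\partial_ep_0$. Differentiate
\eqref{equilibrium} with respect to $x_e$ and multiply on the left by
$\nu^{\mathsf T}$. Since $\nu^{\mathsf T}\cK=p_0\chi^{\mathsf T}$, we
obtain
\[
 \nu^{\mathsf T}(\partial_e\cK)\nu+p_0\,\partial_ep_1=p_1\,\partial_ep_0 .
\]
So $\Del_{e,f}I_G=-\nu^{\mathsf T}(\partial_e\cK)\nu$, which is
\eqref{expansion}. The last assertion follows from \eqref{factor}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We treat forests first and connected spanning subgraphs second.

\begin{proposition}\label{disjoint}
If $e$ and $f$ are disjoint edges of $G=K_{4,n}$, then
$\Del_{e,f}I_G\ge0$ for all positive weights.
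\end{proposition}
\begin{proof}
Call the hubs $1,2,3,4$, and let $e=a1$ and $f=b2$. Let $O$ be the set
of outer vertices other than $a$ and $b$, and put $U=\{3,4\}\cup O$.
Recall that $H=\Id+L_G$. Set
\[
 \kappa=x_{a2}x_{b1},\qquad\lambda_k=H_{kk}=1+\sum_{j=1}^4x_{kj},\qquad
 \Lambda=\prod_{k\in O}\lambda_k .
\]
For $k\in O$ define $u_k=(u_{k3},u_{k4})^{\mathsf T}$ and
$v_k=(v_{k3},v_{k4})^{\mathsf T}$ by
\[
 u_{kj}=x_{kj}-\frac{x_{bj}x_{k1}}{x_{b1}},\qquad
 v_{kj}=x_{kj}-\frac{x_{aj}x_{k2}}{x_{a2}} .
\]
Let $(R^k_\alpha)$ be the star quadruple \eqref{quadruple} with data
$u_k,v_k,x_{k3},x_{k4},\lambda_k$, and let $W=\diag(H_{33},H_{44})$. In
the notation of Lemma~\ref{stars}, we will show that
\begin{equation}\label{lower}
 \Del_{e,f}I_G\ge(\kappa\Lambda)^2
 \Bigl(\sum_\alpha m_\alpha^2-4\sum_{k<l}\tau_k\tau_l\Bigr).
\end{equation}
That lemma then completes the proof.

Only indices $\alpha$ with at most two nonzero entries contribute to
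\eqref{lower}. The bracket is therefore the sum of the $m_\alpha^2$ with
at most one nonzero entry in $\alpha$, and of the quantities
\[
 Q^{kl}_{ij}=4\ip{R^k_i}{R^l_j}^2-4\det R^k_i\det R^l_j
 \qquad(k<l,\ 1\le i,j\le3).
\]
Here $Q^{kl}_{33}=0$. We identify each of the other summands, multiplied
by $(\kappa\Lambda)^2$, with a different term of \eqref{expansion}.
Every $J$ with four components will be used. The unused terms of
\eqref{expansion} are nonnegative by Proposition~\ref{formula}, so
\eqref{lower} will follow.

\emph{Sets with at most three components.} Let $H^*$ be the submatrix of
$H$ with rows $\{a,1\}\cup U$ and columns $\{b,2\}\cup U$. Each cycle
$C$ through $e$ and $f$ consists of these edges and two disjoint paths
from $\{a,1\}$ to $\{b,2\}$. Grouping the terms of the determinant
according to these paths gives
\begin{equation}\label{paths}
 \det H^*=\pm\sum_{C\ni e,f}\varepsilon_{\{e,f\}}(C)\,
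 x^{C\setminus\{e,f\}}\det H[V\setminus V(C)],
\end{equation}
since $\varepsilon_{\{e,f\}}(C)$ records which end of $e$ is joined to
which end of $f$. By \eqref{wired}, $A_{\{e,f\}}=\pm\cD_G\det H^*$.

Next let $J=\{e,f\}\cup P$, where $P$ is a path in $G[U]$, and direct
the two paths of $C$ from $e$ to $f$. Moving $P$ from one of these paths
to the other, while keeping its direction, changes both its direction
around $C$ and the cyclic order of $e,f,P$. Hence, up to a sign
independent of $C$, the number $\varepsilon_J(C)$ is
$\varepsilon_{\{e,f\}}(C)$ times the direction in which $P$ is
traversed. Let $\partial_P^+$ and $\partial_P^-$ denote differentiation
with respect to the matrix entries along $P$, in its two directions,
with all entries regarded as independent variables. When
$\partial_P^+-\partial_P^-$ is applied to the expansion \eqref{paths},
the terms with $P$ inside $H[V\setminus V(C)]$ cancel, because $H$ is
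symmetric. Thus
\begin{equation}\label{marked}
 A_J=\pm\cD_G(\partial_P^+-\partial_P^-)\det H^* .
\end{equation}

Now pivot in $H^*$ on the entries $(a,2)$ and $(1,b)$. The Schur
complement is indexed by $U$ and has the same diagonal as $H[U]$. Its
entries $(j,k)$ and $(k,j)$ are $-u_{kj}$ and $-v_{kj}$ for
$j\in\{3,4\}$ and $k\in O$, and its other entries are zero. It differs
from $H[U]$ by a matrix not involving the entries of $H[U]$, so the
derivatives in \eqref{marked} can be taken in the Schur complement.
Eliminating $O$ as well, and using that the determinant is affine in
rank-one directions, we get
\[
 \det H^*=\pm\kappa\prod_{k\in O}
 \bigl(\lambda_k-\partial_{u_kv_k^{\mathsf T}}\bigr)\det W .
\]
The operator $\cD_G$ turns the $k$th factor into $\lambda_kD^k_0$. If
$P$ is $k3$, $k4$ or $3k4$, then
$\sqrt{x^P}\,(\partial_P^+-\partial_P^-)$ turns the $k$th factor into
$\pm\lambda_kD^k_1$, $\pm\lambda_kD^k_2$ or $\pm\lambda_kD^k_3$,
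respectively, and $\cD_G$ leaves that factor alone. So $J=\{e,f\}$ and
these three kinds of path account for all $m_\alpha^2$ with at most one
nonzero entry in $\alpha$.

For the paths $P=k3l$ and $P=l3k4$, formula \eqref{marked} gives,
respectively,
\[
 A_J=\pm\frac{\kappa\Lambda}{\lambda_k\lambda_l}(u_{k4}v_{l4}-u_{l4}v_{k4})
 \qquad\text{and}\qquad
 A_J=\pm\frac{\kappa\Lambda}{\lambda_k\lambda_l}(u_{l4}-v_{l4}).
\]
On the other hand, \eqref{quadruple} gives
\begin{align*}
 (\lambda_k\lambda_l)^2Q^{kl}_{11}
 &=x_{k3}x_{l3}\bigl[(u_{k4}v_{l4}+u_{l4}v_{k4})^2-4u_{k4}v_{k4}u_{l4}v_{l4}\bigr],\\
 (\lambda_k\lambda_l)^2Q^{kl}_{31}
 &=x_{k3}x_{k4}x_{l3}\bigl[(u_{l4}+v_{l4})^2-4u_{l4}v_{l4}\bigr].
\end{align*}
So $x^PA_J^2$ is $(\kappa\Lambda)^2Q^{kl}_{11}$ in the first case and
$(\kappa\Lambda)^2Q^{kl}_{31}$ in the second. Interchanging $3$ with
$4$, or $k$ with $l$, accounts for all remaining summands except
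$Q^{kl}_{12}$ and $Q^{kl}_{21}=Q^{lk}_{12}$.

\emph{Sets with four components.} These are the matchings
$J=\{e,f,k3,l4\}$ with distinct $k,l\in O$. For each diagram
$\gamma\supseteq J$ we have
$I_{G/V(\gamma)}=\Lambda/(\lambda_k\lambda_l)$. Number the types $1,2,3$
according as $e$ is paired with $f$, $k3$ or $l4$. Let $c_i$ and $d_i$
be the sums of $x^{\gamma\setminus J}$ over the cycles and over the
double cycles of type $i$. Explicitly,
\begin{align*}
 c_1&=x_{a3}x_{k2}x_{b4}x_{l1}+x_{a4}x_{l2}x_{b3}x_{k1},&
 d_1&=x_{a2}x_{b1}x_{k4}x_{l3},\\
 c_2&=x_{a2}x_{b3}x_{k4}x_{l1}+x_{a4}x_{l3}x_{k2}x_{b1},&
 d_2&=x_{a3}x_{k1}x_{b4}x_{l2},\\
 c_3&=x_{a2}x_{b4}x_{l3}x_{k1}+x_{a3}x_{k4}x_{l2}x_{b1},&
 d_3&=x_{a4}x_{l1}x_{b3}x_{k2}.
\end{align*}
By \eqref{table}, the term of \eqref{expansion} indexed by $J$ is
$x_{k3}x_{l4}\Lambda^2/(\lambda_k\lambda_l)^2$ times
\begin{multline*}
 \sum_ic_i^2-2\sum_{i<j}c_ic_j+4\sum_ic_id_i-4\sum_{i<j}d_id_j\\
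 =(c_2+c_3-c_1-2d_1)^2-4(d_1+d_2-c_3)(d_1+d_3-c_2).
\end{multline*}
Expanding the definitions of $u$ and $v$, we find
\begin{align*}
 d_1+d_2-c_3&=\kappa\,u_{k4}v_{l3},\qquad
 d_1+d_3-c_2=\kappa\,v_{k4}u_{l3},\\
 c_2+c_3-c_1-2d_1&=\kappa\bigl[(v_{k3}-u_{k3})(v_{l4}-u_{l4})
 -v_{k4}v_{l3}-u_{k4}u_{l3}\bigr].
\end{align*}
The last bracket equals
$2\lambda_k\lambda_l\ip{R^k_1}{R^l_2}/\sqrt{x_{k3}x_{l4}}$. Also
$\det R^k_1=x_{k3}u_{k4}v_{k4}/\lambda_k^2$ and
$\det R^l_2=x_{l4}u_{l3}v_{l3}/\lambda_l^2$. Hence the term indexed by
$J$ is $(\kappa\Lambda)^2Q^{kl}_{12}$. This proves \eqref{lower}.
\end{proof}

Let $G_0$ be obtained from $K_{4,4}$, with classes $\{a,b,c,d\}$ and
$\{w_1,w_2,w_3,w_4\}$, by adding the edge $ab$.

\begin{proposition}\label{spanning}
The graph $G_0$ is not $S$-Rayleigh. The Rayleigh inequality fails for
$e=ab$ and $f=cw_4$.
\end{proposition}
\begin{proof}
Write $S_{G_0}=A+x_eB$. Then
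\begin{equation}\label{monotone}
 \partial_f\Bigl(\frac B{B-A}\Bigr)=\frac{\Del_{e,f}S_{G_0}}{(B-A)^2},
\end{equation}
so it is enough to find positive weights for which $B/(B-A)$ is not a
nondecreasing function of $x_f$.

Let $G_1=G_0-\{a,b\}$, a copy of $K_{2,4}$, and fix positive weights on
it. Put $p_1=p_2=p_3=30$ and $p_4=1$, and give both $aw_j$ and $bw_j$
the weight $\epsilon p_j$. For $X\subseteq V(G_1)$ let
\[
 p(X)=\sum_{w_j\in X}p_j,\qquad P_X=\prod_{w_j\in X}(1+\epsilon p_j),
\]
and let $\omega(X)$ be the total weight of the connected spanning
subgraphs of $G_1[X]$. Classify a subgraph of $G_0$ by the partition
$\pi$ of $V(G_1)$ into the components of its restriction to $G_1$. It is
connected after adding $e$ if and only if every block is joined to $a$
or $b$. In that case $e$ is needed if and only if no block is joined to
both. Therefore
\[
 B=\sum_\pi\prod_{X\in\pi}\omega(X)(P_X^2-1),\qquad
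 B-A=\sum_\pi\prod_{X\in\pi}2\,\omega(X)(P_X-1).
\]
So $B/(B-A)$ is an average of the numbers
$\prod_{X\in\pi}\frac12(1+P_X)$, weighted by the terms of $B-A$.

The partition with one block gives a number $\rho$ that does not depend
on $x_f$, and its weight is
$182\,\epsilon\,\omega(V(G_1))+O(\epsilon^2)$. A partition $\{X,Y\}$
gives $\rho-\frac14(P_X-1)(P_Y-1)$. A partition with more blocks gives
$\rho+O(\epsilon^2)$ and has weight $O(\epsilon^3)$. Put
$\varphi(z)=z^2(91-z)^2$. As $\epsilon\to0$, we obtain
\begin{equation}\label{epsilon}
 \frac B{B-A}=\rho-\frac{\epsilon^3}{182}\,\Phi+O(\epsilon^4),\qquad
 \Phi=\sum_{\{X,Y\}}\varphi(p(X))\,\frac{\omega(X)\omega(Y)}{\omega(V(G_1))},
\end{equation}
where the sum is over partitions into two blocks.

Multiply all weights on $G_1$ by $t$ and let $t\to0$. Then $t\Phi$ tends
to the same expression $\Phi_0$ with spanning trees in place of
connected spanning subgraphs. To evaluate it, put
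\[
 \sigma_j=x_{cw_j}+x_{dw_j},\qquad\theta_j=\frac{x_{cw_j}}{\sigma_j},\qquad
 \Sigma=\sum_j\sigma_j\theta_j(1-\theta_j).
\]
After division by $\sigma_1\sigma_2\sigma_3\sigma_4$, the spanning trees
of $G_1$ have total weight $\Sigma$. A spanning forest with two
components either isolates one $w_j$ or separates $c$ from $d$. Those
isolating $w_j$ have total weight
$\Sigma/\sigma_j-\theta_j(1-\theta_j)$. Those separating $c$ from $d$
have total weight $1$, and they attach the vertices $w_j$ to $c$
independently with probabilities $\theta_j$. Let $\xi$ be the sum of the
$p_j$ over the vertices so attached. Then
\[
 \Phi_0=\sum_j\frac{\varphi(p_j)}{\sigma_j}
 +\frac1\Sigma\Bigl(\mathbb E\,\varphi(\xi)
 -\sum_j\theta_j(1-\theta_j)\varphi(p_j)\Bigr).
\]

Take $x_{cw_j}=1$ and $x_{dw_j}=3$ for $j\le3$, and $x_{dw_4}=1$. Write
$\theta=\theta_4=x_f/(1+x_f)$, so that $\Sigma=\frac94+\theta$. We have
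$\varphi(1)=\varphi(90)=8100$, $\varphi(31)=\varphi(60)$,
$\varphi(61)=\varphi(30)$ and $\varphi(60)-\varphi(30)=110700$. The
bracket above is
$(1-\theta)\Psi_0+\theta\Psi_1-8100\,\theta(1-\theta)$, where
\[
 \Psi_0=\frac{9\cdot110700+8100}{64}=\frac{62775}4,\qquad
 \Psi_1=\frac{27\cdot110700+27\cdot8100}{64}=\frac{200475}4 .
\]
Consequently,
\[
 \frac{\partial\Phi_0}{\partial x_f}\bigg|_{x_f=0}
 =-8100+\frac49(\Psi_1-\Psi_0-8100)-\frac{16}{81}\Psi_0
 =-8100+11700-3100>0 .
\]
Choose $0<x<x'$ such that $\Phi_0$ is larger at $x_f=x'$ than at
$x_f=x$. Fix $t$ so small that the same strict inequality holds for
$\Phi$ with the rescaled weights. By \eqref{epsilon}, for sufficiently
small $\epsilon$ the ratio $B/(B-A)$ is smaller at $x_f=tx'$ than at
$x_f=tx$. The result follows from \eqref{monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Two distinct edges of $K_{4,n}$ either share an end or are disjoint. So
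Lemma~\ref{adjacent} and Proposition~\ref{disjoint} show that $K_{4,n}$
is $I$-Rayleigh. The graph $G_0$ is a minor of $K_{4,5}$: at the fifth
outer vertex, delete two edges and contract one of the other two. By
Theorem~\ref{closure}, $G_0$ is $I$-Rayleigh. By
Proposition~\ref{spanning} it is not $S$-Rayleigh, and therefore neither
is $K_{4,n}$ for $n\ge5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{consequences}]
Given a vertex cover of size at most four in a simple graph, subdivide
every edge with both ends in the cover. The result is a subgraph of some
$K_{4,n}$, so (a) follows from Theorems~\ref{main} and~\ref{closure}.

For (b), regular matroids are $B$-Rayleigh by~\cite{CW}. Let $M$ be the
cycle matroid of $G_0$. Then $M$ is $I$-Rayleigh but not $S$-Rayleigh,
and by Theorem~\ref{closure} its dual $M^*$ is $S$-Rayleigh but not
$I$-Rayleigh. The direct sum $M\oplus M^*$ has neither property, and a
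free matroid has both.
\end{proof}

\section*{AI Declaration}
This manuscript was written by an AI system. Its calculations were
carried out without computer algebra.

\end{document}
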